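\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tuple}[1]{\vec{#1}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\sub}{\subseteq}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\inclogic}{\FO(\sub)}
\newcommand{\inc}[1]{\FO(\sub)({#1}\mbox{\rm-inc})}
\newcommand{\incdeg}[1]{\FO(\sub)({#1}\mbox{\rm-deg})}
\newcommand{\incvar}[1]{\FO(\sub)({#1}\mbox{\rm-var})}
\newcommand{\TIME}{\mathrm{TIME}}
\newcommand{\NT}{\widetilde{\mathrm{TIME}}}
\newcommand{\TFO}{\mathrm{TIME}^{\FO}}
\newcommand{\PTIME}{\mathrm{PTIME}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\AW}{\mathrm{AW}[*]}
\newcommand{\XP}{\mathrm{XP}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\look}{\mathrm{look}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\move}{\mathrm{move}}
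\newcommand{\Goal}{\mathrm{Goal}}
\newcommand{\leo}{\leq_{\mathcal{O}}}
\newcommand{\lto}{<_{\mathcal{O}}}
\newcommand{\eqo}{=_{\mathcal{O}}}

\begin{document}

\title{Inclusion logic and the time hierarchy\\ within PTIME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Under lax team semantics, inclusion logic captures $\PTIME$ in finite ordered models. We show that it also captures the exponent of the running time. With built-in addition and powers of two, the sentences that have $k$ unguarded quantifiers define exactly the problems that a deterministic random access machine solves in time $n^k(\log n)^{O(1)}$, over signatures of arity at most $k$. With the order alone, this time class lies between the fragments with $k$ and with $k+7$ variables. The arity of inclusion atoms is shown to measure the exponent relative to a first-order oracle. Hence, in ordered models of a fixed signature, collapse of the arity hierarchy implies $\PTIME\neq\PP$ and strictness implies $\AW\neq\XP$. This answers three questions of Hannula.
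\end{abstract}

\section{Introduction}

This article concerns the running time of problems definable in inclusion logic ($\inclogic$) \cite{galliani12}. As in dependence logic \cite{vaananen07}, formulae are evaluated in sets of assignments, called teams. First-order logic is supplemented with atoms
$$\tuple x\sub\tuple y,$$
which hold in a team when each value of $\tuple x$ also occurs as a value of $\tuple y$. Under the lax semantics, $\inclogic$ captures $\PTIME$ in finite ordered models \cite{gallhella13}. Like the Immerman--Vardi theorem \cite{immerman86,vardi82} on which it rests, this result does not determine the degree of the polynomial. We will show that the degree corresponds exactly to a syntactic parameter.

The problem was posed by Hannula \cite{hannula14}. He proved that one universal quantifier suffices for all of $\inclogic$, and that the fragments $\inc{k}$, whose inclusion atoms have arity at most $k$, form a strict hierarchy over graphs. The latter proof needs many automorphisms and gives nothing for ordered models. For least fixed point logic in ordered models, Imhof \cite{imhof96} had shown that collapse of the arity hierarchy implies $\PTIME\neq\mathrm{PSPACE}$ and that strictness implies $\mathrm{LOGSPACE}\neq\PTIME$. Hannula ended with three questions about ordered models. Does collapse or strictness of the $\inc{k}$-hierarchy have consequences of this kind? Can these fragments be related to the degree hierarchy within $\PTIME$? Is there another syntactic parameter that matches the degree?

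We recall what is known about logics for a fixed polynomial bound.
\begin{itemize}
\item Nondeterministic time $O(n^k)$ on random access machines (RAMs) is captured by existential second-order sentences in Skolem form with $k$ universal quantifiers \cite{grandjean04}. This gave a hierarchy in dependence logic \cite{durand12}. Under the strict semantics, inclusion logic with $k$ universal quantifiers captures the same class \cite{hankon14}.
\item Deterministic space $O(n^k)$ is captured by iterated first-order formulae with $k+1$ variables \cite{immerman99}.
\item Deterministic linear and nearly linear time have been described by function algebras and recursion schemes \cite{gurevich89,gradel90,grandjean02}. Grandjean and Schwentick \cite{grandjean02} obtain linear time exactly, and derive logical characterizations. Their scheme has a form of memory look-up among its primitives.
\item Deterministic linear time on strings is contained in monadic least fixed point logic with addition \cite{schweikardt06}. A converse is not to be expected, since that logic contains all of $\FO$. A class of Horn formulae captures linear time on cellular automata \cite{bacquey17}.
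\end{itemize}

Our main result is a deterministic counterpart of the first item. Call an existential quantifier guarded if its variable is confined to finitely many terms and the powers of two. Let $\incdeg{k}$ consist of the sentences, with built-in addition and subtraction, in which all but $k$ quantifiers are guarded. Let $\NT(n^k)$ be deterministic RAM time $n^k(\log n)^{O(1)}$. We prove that, in ordered models of arity at most $k$,
$$\incdeg{k}=\NT(n^k).$$
For strings and $k=1$ this is the nearly linear time of Gurevich and Shelah \cite{gurevich89}. The $k$ quantifiers can all be taken universal. So the universal hierarchy, which collapses by \cite{hannula14}, turns into the time hierarchy once existential quantifiers are guarded. The same class is captured by Datalog programs with $k$ unrestricted variables. Without guards and arithmetic, the number of variables still gives the exponent up to an additive constant:
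$$\incvar{k}\leq\NT(n^k)\leq\incvar{(k+7)}.$$

The usual logical description of a computation has an entry for each pair of a time and an address, which doubles the exponent. We avoid this with an idea of Heath, Kolesnikov and Ostrovsky \cite{hko23} and Heath \cite{heath23}. They simulate a RAM by a cyclic circuit of nearly linear size, using memory cells that are read only once and a permutation network that is routed online. Lemmas \ref{lem:walk} and \ref{lem:local} are a version of their construction. A size bound is not enough here, because with $k$ unguarded quantifiers one cannot range over pairs of gates. We arrange the simulation so that it becomes a single Horn formula of polylogarithmic size, repeated at every point of the torus $\mathbb{Z}_n^k$.

Finally we answer the two questions on arity. Up to a logarithmic factor, $\inc{k}$ is time $n^k$ on a RAM with an oracle for first-order sentences. It follows that in ordered models of a fixed signature, collapse of the arity hierarchy implies $\PTIME\neq\PP$, while strictness separates the parameterized classes $\AW$ and $\XP$. We do not decide which alternative holds. It matters that the signature is fixed: if it may grow with $k$, then Ajtai's lower bound for parity \cite{ajtai83} rules out a collapse.

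\section{Preliminaries}

\subsection{Notation}
Signatures $\tau$ are finite and may contain relation, function and constant symbols. The \emph{arity} of $\tau$ is the largest arity of its symbols. An \emph{ordered $\tau$-model} $\M$ has domain $M=\{0,\ldots,n-1\}$ with $n\geq 3$, and carries the usual order $<$, which is not counted as a part of $\tau$. Throughout,
$$\lambda:=\lceil\log_2 n\rceil,\qquad\text{so that}\qquad 2^{\lambda-1}<n\leq 2^\lambda\quad\text{and}\quad\lambda\geq 2.$$
The \emph{arithmetical symbols} are the constants $0$ and $1$, addition and subtraction modulo $n$, and the unary relation $\Pow=\{2^r\mid r<\lambda\}$. Their interpretation is determined by the order.

For logics or complexity classes $\mathcal L$ and $\mathcal L'$ and a given $\tau$, we write $\mathcal L\leo\mathcal L'$ if every class of ordered $\tau$-models that belongs to (is definable in) $\mathcal L$ also belongs to $\mathcal L'$. The symbols $\eqo$ and $\lto$ are used accordingly.

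\subsection{Inclusion Logic}
Formulae of $\inclogic$ are built with $\wedge,\vee,\exists,\forall$ from first-order literals and atoms $\tuple x\sub\tuple y$. Here $\tuple x$ and $\tuple y$ are tuples of variables of a common length, the arity of the atom. A \emph{team} $X$ is a set of assignments with a common domain, and $X(\tuple x):=\{s(\tuple x)\mid s\in X\}$. If $F$ maps the members of $X$ to subsets of $M$, then $X[F/x]:=\{s(a/x)\mid s\in X,\ a\in F(s)\}$. We write $X[A/x]$ if $F$ has the constant value $A$.

\begin{definition}
Satisfaction in the lax semantics is given by the following clauses:
\begin{itemize}
\item $\M\models_X\alpha$, for a literal $\alpha$, iff every $s\in X$ satisfies $\alpha$;
\item $\M\models_X\tuple x\sub\tuple y$ iff $X(\tuple x)\sub X(\tuple y)$;
\item $\M\models_X\phi\wedge\psi$ iff $\M\models_X\phi$ and $\M\models_X\psi$;
\item $\M\models_X\phi\vee\psi$ iff $X=Y\cup Z$ where $\M\models_Y\phi$ and $\M\models_Z\psi$;
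\item $\M\models_X\exists x\phi$ iff $\M\models_{X[F/x]}\phi$ for some $F$ with nonempty values;
\item $\M\models_X\forall x\phi$ iff $\M\models_{X[M/x]}\phi$.
\end{itemize}
A sentence is true in $\M$ if the team $\{\emptyset\}$ satisfies it.
\end{definition}

We use the following facts from \cite{vaananen07,galliani12}. A team satisfies a first-order formula iff each of its members does (\emph{flatness}). Satisfaction depends only on the free variables (\emph{locality}), so bound variables can be renamed. The empty team satisfies every formula, so disjunction of sentences is classical.

\begin{theorem}[\cite{gallhella13}]\label{thm:gh}
$\inclogic\eqo\PTIME$.
\end{theorem}

\subsection{Machines}
Our RAMs are deterministic. They have words of $O(\lambda)$ bits, finitely many registers, and an initially zero memory addressed by words. In one step they can load, store, add, subtract, halve, branch on a comparison, or read $n$ or one entry of a table of the input model. $\TIME(t)$ consists of the classes of ordered models decided in $O(t)$ steps, and
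$$\NT(n^k):=\bigcup_{c}\TIME(n^k\lambda^c).$$
This class does not change if further word operations computable in time $\lambda^{O(1)}$ are allowed. See \cite{gurevich89} for its invariance under other changes of the machine.

We need two standard results. The first is the time hierarchy theorem, applied to the binary expansion of $n$. The second is a special case of the Datalog form of the Immerman--Vardi theorem.

\begin{theorem}[\cite{cook73}]\label{thm:time}
For $0<a<b$ there is a class in $\TIME(n^b)\setminus\TIME(n^a)$ in which membership depends only on $n$.
\end{theorem}

\begin{theorem}[\cite{papadimitriou85,ahv95}]\label{thm:datalog}
Let the relations $T_\lambda\sub\{0,\ldots,\lambda-1\}^r$, $\lambda\geq 2$, be computable in time $\lambda^{O(1)}$. Then some Datalog program defines $T_\lambda$ over $\{0,\ldots,\lambda-1\}$, for every $\lambda$, from the successor relation and tests for the first and the last element.
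\end{theorem}

\section{Hierarchies in Ordered Models}
The fragments are introduced in Subsection \ref{sub:frag}. Subsection \ref{sub:deg} contains the main theorem. Subsections \ref{sub:var} and \ref{sub:ar} treat the number of variables and the arity.

\subsection{Syntactical Fragments}\label{sub:frag}

\begin{definition}
A \emph{guard} for $y$ is a disjunction of formulae of the forms $\Pow(y)$ and $y=t$, where $y$ does not occur in the term $t$. The first quantifier of $\exists y(\gamma\wedge\psi)$ is \emph{guarded} if $\gamma$ is a guard for $y$. All other quantifiers are \emph{unguarded}.
\begin{itemize}
\item $\incdeg{k}$ consists of the sentences with at most $k$ unguarded quantifiers. They may use $<$ and the arithmetical symbols.
\item $\incvar{k}$ consists of the sentences over $\tau\cup\{<\}$ with at most $k$ distinct variables, which may be requantified.
\item $\inc{k}$ consists of the sentences over $\tau\cup\{<\}$ whose inclusion atoms have arity at most $k$.
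\end{itemize}
\end{definition}
A guarded variable has at most $\lambda+O(1)$ possible values. Leaving such quantifiers uncounted is the convention used for sharply bounded quantifiers in bounded arithmetic. As in \cite{hannula14}, a hierarchy \emph{collapses} if one of its levels equals the union of all levels, and is \emph{strict} otherwise.

\subsection{The Degree Hierarchy}\label{sub:deg}

\begin{theorem}\label{thm:main}
Let $k\geq 1$ and let $\tau$ have arity at most $k$. Then
$$\incdeg{k}\eqo\NT(n^k).$$
Moreover, each class in $\NT(n^k)$ is defined by a sentence $\forall x_1\ldots\forall x_k\psi$ in which all quantifiers of $\psi$ are guarded.
\end{theorem}

We begin with the easier direction. The argument is a propositional form of the safety games of \cite{gradel16}.

\begin{lemma}\label{lem:upper}
Over every signature, both $\incdeg{k}$ and $\incvar{k}$ are contained in $\NT(n^k)$.
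\end{lemma}
\begin{proof}
Let $\phi$ be a sentence of either fragment. In the first case we rename its bound variables apart. For an occurrence $\psi$ of a subformula, let $V_\psi$ be the set of variables quantified above it. In the first case, let $D_\psi$ be the set of assignments on $V_\psi$ that satisfy the guards of the guarded quantifiers above $\psi$. In the second case, let it be the set of all assignments on $V_\psi$. In both cases $D_\psi$ can be listed in time $n^k\lambda^{O(1)}$. By flatness, the teams $X_\psi$ that witness the truth of $\phi$ satisfy $X_\psi\sub D_\psi$.

For $s\in D_\psi$, take a propositional variable $\langle\psi,s\rangle$ that stands for $s\in X_\psi$. Where needed below, take also a variable $\langle\psi,\tuple v,\tuple a\rangle$ with the constraint
$$\langle\psi,\tuple v,\tuple a\rangle\leftrightarrow\bigvee\{\langle\psi,s\rangle\mid s\in D_\psi,\ s(\tuple v)=\tuple a\}.$$
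Then $\phi$ is true iff these constraints, the unit clause $\langle\phi,\emptyset\rangle$ and the following ones are satisfiable:
\begin{itemize}
\item $\neg\langle\psi,s\rangle$, if $\psi$ is a literal that is false under $s$;
\item $\langle\psi,s\rangle\to\langle\psi,\tuple v,s(\tuple u)\rangle$, if $\psi$ is $\tuple u\sub\tuple v$;
\item $\langle\psi,s\rangle\leftrightarrow\langle\psi_i,s\rangle$ for $i=1,2$, if $\psi$ is $\psi_1\wedge\psi_2$;
\item $\langle\psi,s\rangle\leftrightarrow\langle\psi_1,s\rangle\vee\langle\psi_2,s\rangle$, if $\psi$ is $\psi_1\vee\psi_2$;
\item $\langle\psi,\tuple v,\tuple a\rangle\leftrightarrow\langle\psi_1,\tuple v,\tuple a\rangle$ for $\tuple a\in D_\psi(\tuple v)$, if $\psi$ is $\exists y\psi_1$;
\item $\langle\psi,\tuple v,s(\tuple v)\rangle\leftrightarrow\langle\psi_1,s\rangle$ for $s\in D_{\psi_1}$, if $\psi$ is $\forall y\psi_1$.
\end{itemize}
In the last two items $\tuple v$ lists $V_\psi\setminus\{y\}$. The constraints amount to clauses with at most one negative literal, of total length $O(\sum_\psi|D_\psi|)$. They can be built by sorting in time $n^k\lambda^{O(1)}$. After negating all variables they are Horn clauses, whose satisfiability is decidable in linear time \cite{dowling84}.\qed
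\end{proof}

For the converse, fix $k$ and $\tau$ as in Theorem \ref{thm:main}. The proof has four steps.
\begin{enumerate}
\item A RAM is replaced by a small processor that moves among $n^k\lambda^{O(1)}$ nodes and never visits a node twice.
\item Its jumps are replaced by sequences of local moves.
\item The resulting walk is described by Horn rules that are the same at all points of $M^k$.
\item These rules are expressed by a sentence with $k$ unguarded quantifiers.
\end{enumerate}

For $\tuple a\in M^k$, the \emph{record} $I(\tuple a)$ is a string of $O(\lambda)$ bits. It lists the truth value of $R(a_1,\ldots,a_r)$ for each $r$-ary relation symbol $R\in\tau$, the $\lambda$ bits of $f(a_1,\ldots,a_r)$ for each $r$-ary function or constant symbol $f\in\tau$, and the $\lambda$ bits of $n-1$. Since $\tau$ has arity at most $k$, the records determine $\M$. For $z\in\mathbb N$, let $\dig(z)\in\mathbb Z^k$ list the $k$ least significant digits of $z$ in base $2^\lambda$, and let $\pos(z)\in M^k$ be $\dig(z)$ reduced modulo $n$.

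\begin{definition}
A \emph{walk} is given by numbers $h\leq k\lambda+O(\log\lambda)$ and $L,w\leq\lambda^{O(1)}$ and by functions $\look$ and $\nxt$. They depend only on $\lambda$ and are computable in time $\lambda^{O(1)}$. A \emph{node} is a pair $(z,l)$ of an \emph{address} $z<2^h$ and a \emph{layer} $l<L$. A \emph{state} is a string of $w$ bits, whose first bits name a node, its \emph{location}.

The \emph{run} $u_0,u_1,\ldots$ on $\M$ starts from the all-zero state, located at $(0,0)$. If $u_t$ is located at $(z,l)$, then
$$u_{t+1}=\nxt(u_t,o_t,I(\pos(z))).$$
Here $o_t=u_t$ if $\look(u_t)=\mathrm{none}$. Otherwise $\look(u_t)$ is a layer $l'$, and $o_t$ is the earlier state of the run located at $(z-1,l')$, which is required to exist. The run ends when $\nxt$ returns \emph{accept} or \emph{reject} instead of a state. We require that no two states of a run have the same location.

The walk is \emph{local} if the address of $u_{t+1}$ always either equals $z+1$ or differs from $z$ in at most one bit.
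\end{definition}

\begin{lemma}\label{lem:walk}
Every class in $\NT(n^k)$ is decided by a walk with one layer.
\end{lemma}
\begin{proof}
Take a RAM for the class with word length $\ell=O(\lambda)$. We may assume that it first copies the records into its memory, reading each once and beginning with $I(\tuple 0)$, and that it never consults the input again. We may also assume that every step accesses one memory cell. The running time $T$ is still at most $n^k\lambda^{O(1)}$.

The state of the walk contains the registers and the program counter. The walk obtains $I(\tuple a)$ by visiting the address $z<2^{k\lambda}$ with $\dig(z)=\tuple a$. In particular, it obtains $I(\tuple 0)$, and thus $n$, at its initial location.

The memory is represented by a binary trie of depth $\ell$. A leaf holds a word, an inner vertex holds two pointers, and the pointer $0$ stands for a subtrie whose words are all zero. To \emph{store} a vertex, the walk moves to the least unused even address $y\geq 2^{k\lambda}$, carrying the vertex in a designated field of its state. From then on $y$ is the pointer to that vertex. To \emph{fetch} the vertex, the walk moves to $y+1$ and looks at $y$. The state also contains the pointer to the root, the least unused even address, and room for one branch of the trie.

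To read or write a cell, the walk fetches the vertices on the branch to that cell, filling in zeros once it meets the pointer $0$. It then stores new copies of all $\ell+1$ vertices of the branch, from the leaf upwards, with the word and the pointers updated. The fetched vertices are not reachable from the new root. By induction, the stored vertices reachable from the root always form a tree in which no vertex has been fetched. So each vertex is fetched at most once, and no address is visited twice. All addresses are below $2^{k\lambda}+2(\ell+1)T\leq 2^{k\lambda}\lambda^{O(1)}$, and a state has $O(\lambda^2)$ bits.\qed
\end{proof}

The next proof sorts the jumps by their targets, one bit at a time. Each stage is the familiar packing of a subsequence on a butterfly network \cite{leighton92}.

\begin{lemma}\label{lem:local}
Every class decided by a walk with one layer is decided by a local walk.
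\end{lemma}
\begin{proof}
Let $u_0,\ldots,u_m$ be a run of the given walk. Its addresses $z_0,\ldots,z_m$ are distinct strings of $h$ bits, so $m<2^h$. By the \emph{$j$-prefix} of an address we mean its $j$ most significant bits. For $0\leq j\leq h$, let $x_j(t)$ be the address that has the same $j$-prefix as $z_t$ and whose other $h-j$ bits give the number
$$|\{t'<t\mid z_{t'}\text{ and }z_t\text{ have the same $j$-prefix}\}|.$$
This number is less than $2^{h-j}$ because the addresses are distinct. Each map $x_j$ is injective, $x_0(t)=t$, and $x_h(t)=z_t$.

The new walk has the same $h$. Its layers are $A_j$ for $j\leq h$, then $B_j$ and $C_{j,b,r}$ for $j<h$, $b\in\{0,1\}$ and $1\leq r\leq h$, and finally a mirror copy $l^*$ of each of these layers $l$. It simulates step $t$ by \emph{trip} $t$, which starts at $(t,A_0)$. During the trip, the state contains $u_t$ and the list of the nodes that the trip has visited.

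For $j=0,\ldots,h-1$, the trip goes from $(x_j(t),A_j)$ to $(x_{j+1}(t),A_{j+1})$ as follows. Let $b$ be the bit of $z_t$ that follows its $j$-prefix. For $i=0,1$, let $c_i$ be the number of $t'<t$ such that $z_{t'}$ begins with the $j$-prefix of $z_t$ followed by $i$.
\begin{enumerate}
\item If the last $h-j$ bits of $x_j(t)$ are zero, then $c_0=c_1=0$. Otherwise the walk looks at $(x_j(t)-1,B_j)$. That node was visited by the latest earlier trip whose target has the same $j$-prefix, and by the next item the state there contains $c_0$ and $c_1$.
\item The walk computes $x_{j+1}(t)$ from $z_t$ and $c_b$. It increases $c_b$ by one and moves to $(x_j(t),B_j)$ with the two counters in its state.
\item For $r=1,\ldots,h$ it moves to $(y_r,C_{j,b,r})$, where $y_r$ takes its last $r$ bits from $x_{j+1}(t)$ and its other bits from $x_j(t)$. Then it moves to $(x_{j+1}(t),A_{j+1})$.
\end{enumerate}
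The trip thus arrives at $(z_t,A_h)$, where it sees $I(\pos(z_t))$. If the given walk looks at $z_t-1=z_{t'}$, then the new one looks at $(z_t-1,A_h)$ and finds $u_{t'}$ there. So it can compute $u_{t+1}$, or stop with the same verdict. If it does not stop, it retraces its route in the mirror layers, from $(z_t,A_h^*)$ back to $(t,A_0^*)$, and moves to $(t+1,A_0)$.

All moves are local, there are $O(h^2)$ layers, and the states have $\lambda^{O(1)}$ bits. It remains to show that no node is visited twice. A trip enters each layer at most once. Different trips do not meet in $A_j$ or $B_j$, as $x_j$ is injective. Suppose that trips $t'<t$ both visit $(y,C_{j,b,r})$. Then $y$ has the $j$-prefix of both $z_t$ and $z_{t'}$, and in both addresses the next bit is $b$. So, for $i\in\{j,j+1\}$, the difference $d_i:=x_i(t)-x_i(t')$ counts the $t''$ with $t'\leq t''<t$ for which $z_{t''}$ has the $i$-prefix of $z_t$. It follows that
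$$1\leq d_{j+1}\leq d_j<2^r,$$
where the last inequality holds because $x_j(t)$ and $x_j(t')$ agree outside their last $r$ bits. But $x_{j+1}(t)$ and $x_{j+1}(t')$ agree in their last $r$ bits, so $2^r$ divides $d_{j+1}$. This is a contradiction. Trips do not meet in a mirror layer $l^*$ either, since they do not meet in $l$.\qed
\end{proof}

In the next definition, $\tuple e_i$ is the $i$-th unit vector and points of $M^k$ are added modulo $n$.

\begin{definition}\label{def:horn}
A \emph{Horn system} assigns to each $\lambda$ a set of $\lambda^{O(1)}$ labels, a goal label and a list of rules, all computable in time $\lambda^{O(1)}$. The rules derive facts $[g]_{\tuple a}$, where $g$ is a label and $\tuple a\in M^k$. They have the following forms, in which $\tuple a$ is a variable ranging over $M^k$:
\begin{enumerate}
\item[(a)] $[g]_{\tuple 0}$;
\item[(b)] $[g]_{\tuple a}\leftarrow$ ``bit $j$ of $I(\tuple a)$ is $b$'';
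\item[(c)] $[g]_{\tuple a}\leftarrow[g']_{\tuple a},\ [g'']_{\tuple a}$;
\item[(d)] $[g]_{\tuple a}\leftarrow[g']_{\tuple a+\tuple v}$, where $\tuple v=\pm2^r\tuple e_i$ with $r<\lambda$ and $i\leq k$.
\end{enumerate}
The system \emph{refutes} $\M$ if some fact with the goal label is derivable.
\end{definition}

\begin{lemma}\label{lem:horn}
For every local walk there is a Horn system that refutes exactly the models that the walk rejects.
\end{lemma}
\begin{proof}
The \emph{point} of a node $(z,l)$ is $\pos(z)$. Its \emph{sheet} consists of $l$, the number $\lfloor z/2^{k\lambda}\rfloor$, and the leading bits of the $k$ digits in $\dig(z)$, each digit being written with $\lambda$ bits. There are $\lambda^{O(1)}$ sheets. Two digits with the same leading bit differ by less than $2^{\lambda-1}<n$. Hence a node is determined by its point and its sheet.

If $z'=z\pm1$, or if $z'$ and $z$ differ in at most one bit, then $\dig(z')-\dig(z)$ belongs to
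$$V:=\big(\{0,\pm(2^\lambda-1)\}\cup\{\pm2^r\mid r<\lambda\}\big)^k.$$
The \emph{direction} from $(z,l)$ to $(z',l')$ is the pair formed by this vector and the sheet of $(z',l')$. The set of all pairs of a vector in $V$ and a sheet has size $\lambda^{O(1)}$ and depends only on $\lambda$.

In time $\lambda^{O(1)}$ we can construct an acyclic circuit of binary {\sc nand} gates for one step of the walk. It has input wires $U_i$, $O_i$ and $J_j$ for the bits of $u_t$, of $o_t$ and of the record. Its output wires are the following:
\begin{itemize}
\item $\look_{\tuple v,\sigma}$, which is $1$ iff $(\tuple v,\sigma)$ is the direction from the location of $u_t$ to that of $o_t$, and which is computed from the wires $U_i$ alone;
\item $\move_{\tuple v,\sigma}$, which is $1$ iff the run continues and $(\tuple v,\sigma)$ is the direction from the location of $u_t$ to that of $u_{t+1}$;
\item $U'_i$ for the bits of $u_{t+1}$, and $\mathrm{rej}$, which is $1$ iff the walk now rejects.
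\end{itemize}
We take a label $(\sigma,\omega,b)$ for each sheet $\sigma$, wire $\omega$ and bit $b$, a label $(j,b)$ for each position $j$ of a record and bit $b$, and a goal label. Let $\sigma_0$ be the sheet of $(0,0)$. The rules are, for all values of the indices,
\begin{align}
&[\sigma_0,U_i,0]_{\tuple 0},\label{r1}\\
&[j,b]_{\tuple a}\leftarrow\text{``bit $j$ of $I(\tuple a)$ is $b$''},\label{r2}\\
&[\sigma,J_j,b]_{\tuple a}\leftarrow[\sigma,U_1,b']_{\tuple a},\ [j,b]_{\tuple a},\label{r3}\\
&[\sigma,\omega,1-bb']_{\tuple a}\leftarrow[\sigma,\omega_1,b]_{\tuple a},\ [\sigma,\omega_2,b']_{\tuple a},\label{r4}\\
&[\sigma,O_i,b]_{\tuple a}\leftarrow[\sigma,\look_{\tuple v,\sigma'},1]_{\tuple a},\ [\sigma',U_i,b]_{\tuple a+\tuple v},\label{r5}\\
&[\sigma',U_i,b]_{\tuple a}\leftarrow[\sigma,\move_{\tuple v,\sigma'},1]_{\tuple a-\tuple v},\ [\sigma,U'_i,b]_{\tuple a-\tuple v},\label{r6}\\
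&[\mathrm{goal}]_{\tuple a}\leftarrow[\sigma,\mathrm{rej},1]_{\tuple a}.\label{r7}
\end{align}
In \eqref{r4}, $\omega$ is the output of a gate with inputs $\omega_1$ and $\omega_2$. Every vector in $V$ is a sum of at most $k\lambda$ vectors $\pm2^r\tuple e_i$. With fresh intermediate labels, the rules can therefore be brought into the forms (a)--(d).

Call $[\sigma,\omega,b]_{\tuple a}$ \emph{correct} if the run visits a node with point $\tuple a$ and sheet $\sigma$, and $\omega$ carries $b$ in that step. Call $[j,b]_{\tuple a}$ correct if bit $j$ of $I(\tuple a)$ is $b$, and $[\mathrm{goal}]_{\tuple a}$ correct if the walk rejects at a node with point $\tuple a$. We claim that the derivable facts with these labels are exactly the correct ones.

A point and a sheet determine at most one step of the run. If the first premise of \eqref{r5} is correct and refers to step $t$, then the node with point $\tuple a+\tuple v$ and sheet $\sigma'$ is the location of $o_t$. A correct second premise thus gives bit $i$ of $o_t$, and the conclusion is correct. If both premises of \eqref{r6} are correct, then they refer to the same step $t$, and the conclusion gives bit $i$ of $u_{t+1}$ at its location. The other rules clearly preserve correctness. So all derivable facts are correct.

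Conversely, we derive the correct facts of step $t$ by induction on $t$. The wires $U_i$ are obtained by \eqref{r1} or \eqref{r6}. The wires $\look_{\tuple v,\sigma}$ follow by \eqref{r4}. The wires $O_i$ follow by \eqref{r5}, since $o_t$ is one of $u_0,\ldots,u_t$. The wires $J_j$ follow by \eqref{r2} and \eqref{r3}, and all remaining wires by \eqref{r4}. If the walk rejects, \eqref{r7} gives the goal.\qed
\end{proof}

We pass from Horn systems to sentences through Datalog. Fix $\tuple x=x_1\ldots x_k$, and call all other variables \emph{small}. A \emph{$k$-program} is a finite set of rules
\begin{equation}\label{rule}
P(\tuple x\tuple p)\leftarrow\alpha,\ P_1(\tuple t_1),\ldots,P_m(\tuple t_m).
\end{equation}
Here $\tuple p$ is a tuple of distinct small variables, the same in all rules, and $\alpha$ is a conjunction of literals over $\tau$, $<$ and the arithmetical symbols. Each $\tuple t_j$ consists of $k$ terms followed by $|\tuple p|$ small variables. The variables $\tuple x$ range over $M$, and the small variables range over $\Pow$. Predicates written with fewer arguments are understood to be padded with dummy arguments. The program \emph{refutes} $\M$ if some fact with the distinguished predicate $\Goal$ is derivable.

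\begin{lemma}\label{lem:program}
For every Horn system there is a $k$-program that refutes the same models.
\end{lemma}
\begin{proof}
Identify $r<\lambda$ with $2^r\in\Pow$, and code the labels by tuples in $\Pow^c$ for a suitable constant $c$. The system is then described by finitely many relations on $\Pow$. The relations $\mathrm{Start}$, $\mathrm{And}$ and $\mathrm{Shift}_i^{\pm}$ list the rules of the forms (a), (c) and (d), and $\mathrm{End}$ holds the goal label. For a literal $\alpha$ of the form $R(x_1,\ldots,x_r)$ or $\neg R(x_1,\ldots,x_r)$, the relation $\mathrm{In}_\alpha$ lists the rules (b) that test $\alpha$. For a term $t$ of the form $f(x_1,\ldots,x_r)$ or $0-1$, the relation $\mathrm{In}_{t,b}$ lists the rules (b) that test whether a bit of $t$ is $b$, together with the position of that bit.

These relations are computable in time $\lambda^{O(1)}$. On $\Pow$, the successor relation is $q=p+p\wedge p<q$, the first element is given by $p=1$, and the last by $\neg\,p<p+p$. By Theorem \ref{thm:datalog} the relations are therefore defined by rules in small variables. We add the rules
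\begin{align*}
\mathrm{Bit}_0(x_1,p)&\leftarrow x_1<p,\\
\mathrm{Bit}_{1-b}(x_1,p)&\leftarrow\neg\,x_1<p,\ \mathrm{Bit}_b(x_1-p,p),\\
F(\tuple x,\tuple g)&\leftarrow\tuple x=\tuple 0,\ \mathrm{Start}(\tuple g),\\
F(\tuple x,\tuple g)&\leftarrow\alpha,\ \mathrm{In}_\alpha(\tuple g),\\
F(\tuple x,\tuple g)&\leftarrow\mathrm{In}_{t,b}(\tuple g,p),\ \mathrm{Bit}_b(t,p),\\
F(\tuple x,\tuple g)&\leftarrow\mathrm{And}(\tuple g,\tuple g',\tuple g''),\ F(\tuple x,\tuple g'),\ F(\tuple x,\tuple g''),\\
F(\tuple x,\tuple g)&\leftarrow\mathrm{Shift}_i^{\pm}(\tuple g,\tuple g',p),\ F(x_1,\ldots,x_i\pm p,\ldots,x_k,\tuple g'),\\
\Goal(\tuple x)&\leftarrow\mathrm{End}(\tuple g),\ F(\tuple x,\tuple g).
\end{align*}
The fact $\mathrm{Bit}_b(a,2^r)$ is derivable iff $\lfloor a/2^r\rfloor\equiv b\pmod 2$. Hence the rules for $F$ reproduce those of the Horn system.\qed
\end{proof}

\begin{lemma}\label{lem:sentence}
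For every $k$-program there is a sentence $\forall x_1\ldots\forall x_k\psi$, with all quantifiers of $\psi$ guarded, that is true exactly in the models that the program does not refute.
\end{lemma}
\begin{proof}
We use three abbreviations, each involving only guarded quantifiers. A term $t$ inside an inclusion atom stands for a new variable $y$, quantified immediately in front of the atom with the guard $y=t$. The formula $\exists^{01}y\,\psi$ is $\exists y((y=0\vee y=1)\wedge\psi)$. Finally, $\forall^{\Pow}p\,\psi$ is
$$\exists p\Big(\Pow(p)\wedge\exists p'\big((p'=p+p\vee p'=1)\wedge\mathrm{Cyc}(p,p')\wedge\tuple zp'\sub\tuple zp\big)\wedge\psi\Big),$$
where $\tuple z$ lists all variables quantified further out and
$$\mathrm{Cyc}(p,p'):=(p<p+p\wedge p'=p+p)\vee(\neg\,p<p+p\wedge p'=1).$$
Let $X$ have domain $\tuple z$. The team $X[F/p]$ satisfies the first two conjuncts iff each $F(s)$ is a subset of $\Pow$ that is closed under the cyclic successor. As $F(s)$ is nonempty, this means $F(s)=\Pow$. So $X$ satisfies $\forall^{\Pow}p\,\psi$ iff $X[\Pow/p]$ satisfies $\psi$.

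Let $\tuple y$ contain a variable $y_P$ for each predicate $P$. For a rule $\rho$ of the form \eqref{rule}, whose small variables other than $\tuple p$ are $\tuple q$, let
$$\phi_\rho:=\forall^{\Pow}\tuple q\,\exists^{01}v_1\ldots v_m\Big(\bigwedge_{j\leq m}\tuple t_jv_j\sub\tuple x\tuple p\,y_{P_j}\ \wedge\ \big(y_P=1\vee\neg\alpha\vee\bigvee_{j\leq m}v_j=0\big)\Big),$$
with $\neg\alpha$ in negation normal form. The sentence is
$$\phi:=\forall\tuple x\,\forall^{\Pow}\tuple p\,\exists^{01}\tuple y\,\Big(y_{\Goal}=0\wedge\bigwedge_\rho\phi_\rho\Big).$$

Assume that the program does not refute $\M$. Give $y_P$ the value $1$ if $P(\tuple x\tuple p)$ is derivable, and $0$ otherwise. Choose $v_j$ in the same way according to $P_j(\tuple t_j)$. The inclusion atoms hold because $\tuple x\tuple p$ takes all values in $M^k\times\Pow^{|\tuple p|}$. The disjunction holds because the derivable facts are closed under $\rho$. So $\phi$ is true.

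Assume that $\phi$ is true, and let $X$ be a witnessing team with domain $\tuple x\tuple p\tuple y$. We show by induction on derivations that if $P(\tuple a)$ is derivable, then $s(y_P)=1$ for every $s\in X$ with $s(\tuple x\tuple p)=\tuple a$. Let the last step of the derivation be an instance of $\rho$. The team that witnesses the matrix of $\phi_\rho$ contains an extension $s'$ of $s$ that gives $\tuple q$ the values of this instance. By the $j$-th inclusion atom, some $s_j\in X$ satisfies $s_j(\tuple x\tuple p)=s'(\tuple t_j)$ and $s_j(y_{P_j})=s'(v_j)$. The induction hypothesis gives $s'(v_j)=1$. Since $s'$ also satisfies $\alpha$, flatness gives $s(y_P)=1$. Now $y_{\Goal}=0$ holds throughout $X$, and $\tuple x\tuple p$ takes all values. Hence no $\Goal$ fact is derivable.\qed
\end{proof}

Theorem \ref{thm:main} follows from Lemmas \ref{lem:upper}, \ref{lem:walk}, \ref{lem:local}, \ref{lem:horn}, \ref{lem:program} and \ref{lem:sentence}.

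\begin{corollary}
Let $k\geq1$.
\begin{enumerate}
\item Over every signature, $\incdeg{k}\lto\incdeg{(k+1)}$, and the union of these fragments is $\PTIME$.
\item If $\tau$ has arity at most $k$, then $\incdeg{k}$ is closed under complement. Moreover, a class is in $\NT(n^k)$ iff it is the class of models refuted by some $k$-program.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm:time} gives a class in $\TIME(n^{k+1})\setminus\NT(n^k)$ that depends only on $n$. It is in $\incdeg{(k+1)}$ by Theorem \ref{thm:main} for the empty signature, and it is not in $\incdeg{k}$ by Lemma \ref{lem:upper}. The rest follows from Theorem \ref{thm:main} and its lemmas, because $\NT(n^k)$ is closed under complement.\qed
\end{proof}

\subsection{The Variable Hierarchy}\label{sub:var}
We now drop the guards and the arithmetical symbols.

\begin{theorem}\label{thm:var}
Let $k\geq1$ and let $\tau$ be relational of arity at most $k$. Then
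$$\incvar{k}\leo\NT(n^k)\leo\incvar{(k+7)}.$$
In particular, $\incvar{k}\lto\incvar{(k+8)}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:upper} and Theorem \ref{thm:time}, only the second inclusion needs a proof. Each single ordered $\tau$-model, and each condition $n\geq n_0$, is first-order definable with $k+2$ variables. So it suffices to treat large $n$. Given a class in $\NT(n^k)$, Lemmas \ref{lem:walk}, \ref{lem:local} and \ref{lem:horn} provide a Horn system that refutes exactly the models outside it.

We evaluate this system by an alternating machine with finitely many states and with counters $x_1,\ldots,x_{k+4}$ over $M$. The machine can test whether a counter is zero and whether $R(x_1,\ldots,x_r)$ holds. Each non-halting state $q$ is existential or universal and is associated with one counter $x_{i(q)}$. A configuration in state $q$ has two successors, possibly equal. They differ from it only in the state and in $x_{i(q)}$, which changes by at most one modulo $n$. As usual, the configurations that \emph{lead to acceptance} form the least set that contains the halting configurations with an accepting state, the existential ones with a successor in the set, and the universal ones with both successors in the set.

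Three of the four last counters simulate a Turing tape of $O(\log\lambda)$ cells in the standard way \cite{minsky67}. Two of them code the parts of the tape on either side of the head. The third is a scratch counter that is zero between steps. Their values stay below $\lambda^{O(1)}<n$. The fourth counter can be doubled or halved with the help of the scratch counter. By repeatedly halving $n-1$, the machine can thus write $\lambda$ on the tape and find any bit of $n-1$. By repeated doubling it can produce $2^r$, for $r<\lambda$, and then add it to or subtract it from any of $x_1,\ldots,x_k$.

To verify a fact $[g]_{\tuple a}$, the machine keeps $\tuple a$ in $x_1,\ldots,x_k$ and $g$ on the tape. It guesses a rule with head $g$, which takes $O(\log\lambda)$ bits. It then branches universally. One branch checks that the rule belongs to the system. This is decidable in time $2^{O(\log\lambda)}$, and hence in alternating space $O(\log\lambda)$ \cite{cks81}. The other branches check the condition of a rule (a) or (b) directly, or go on to verify the premises of a rule (c) or (d). Starting from the all-zero configuration, the machine computes $\lambda$, guesses $\tuple a$, and verifies the goal at $\tuple a$. So the initial configuration leads to acceptance iff the system refutes $\M$.

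Identify the states with the first elements of $M$, and write a configuration as $\tuple w=qx_1\ldots x_{k+4}$. The initial configuration fails to lead to acceptance iff it belongs to a set $X$ of configurations with the following properties: no member of $X$ has an accepting state, $X$ contains both successors of each existential member, and $X$ contains a successor of each universal member. We express this by
$$\exists\tuple w\Big(\mathrm{Safe}(q)\wedge\exists y\big(\mathrm{Min}(y)\wedge y\ldots y\sub\tuple w\big)\wedge\bigwedge_{\substack{i\leq k+4\\ j=1,2}}\exists q'\exists y\big(\mathrm{Step}_{i,j}\wedge\tuple w_i\sub\tuple w\big)\Big).$$
Here $\mathrm{Safe}(q)$ says that $q$ is a non-accepting state, and $\mathrm{Min}(y)$ that $y$ is the least element. The tuple $\tuple w_i$ is $\tuple w$ with $q'$ in place of $q$ and $y$ in place of $x_i$. If $q$ is existential and $i(q)=i$, then $\mathrm{Step}_{i,j}$ says that $\tuple w_i$ is the $j$-th successor of $\tuple w$. If $q$ is universal and $i(q)=i$, it says that $\tuple w_i$ is some successor of $\tuple w$. In all other cases it says that $\tuple w_i=\tuple w$.

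The inner quantifiers $\exists q'$ and $\exists y$ do not change the set of values of $\tuple w$. Hence the sentence asserts precisely that a set $X$ as above exists. Its first-order parts are Boolean combinations of atoms and of statements that an element is the $e$-th one, the last one, or the successor of another. Each such statement needs at most three variables, and these can be reused. So the $k+7$ variables $\tuple w,q',y$ suffice.\qed
\end{proof}

\subsection{The Arity Hierarchy}\label{sub:ar}
Every fragment $\inc{k}$ contains all of first-order logic. We show that this is essentially all that separates it from time $n^k$.

A \emph{RAM with a first-order oracle} has finitely many \emph{query relations} on $M$, of any arities, which are initially empty. In one step it can insert or delete a tuple given in its registers. It can also test in one step any of finitely many first-order sentences, in the input model expanded by the query relations. Let $\TFO(t)$ be the corresponding time class.

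\begin{theorem}\label{thm:arity}
Over every signature and for every $k\geq2$,
$$\TFO(n^k/\lambda)\leo\inc{k}\leo\TFO(n^k\lambda).$$
\end{theorem}

For the proof we need a form of the Galliani--Hella theorem that preserves arity. A \emph{$k$-ary coinduction} is a sentence
\begin{equation}\label{coind}
\exists R_1\ldots\exists R_m\Big(\chi\wedge\bigwedge_{i\leq m}\forall\tuple x\big(R_i(\tuple x)\to\psi_i(\tuple x)\big)\Big),
\end{equation}
where the $R_i$ have arity at most $k$ and occur only positively in the first-order formulae $\chi,\psi_1,\ldots,\psi_m$. The translations below adapt those of Galliani and Hella \cite{gallhella13} and R\"onnholm \cite{ronnholm}.

\begin{lemma}\label{lem:coind}
$\inc{k}$ and the $k$-ary coinductions define the same classes.
\end{lemma}
\begin{proof}
Let $\phi\in\inc{k}$ have its bound variables renamed apart, and let $\tuple u_i\sub\tuple v_i$, for $i\leq m$, be its occurrences of inclusion atoms. For a subformula $\eta$, obtain $\eta^R$ by replacing the $i$-th atom with $R_i(\tuple u_i)$. Let $X_\eta$ be the set of assignments to the variables quantified above $\eta$ that satisfy $\zeta^R$ for $\zeta=\eta$ and for every subformula $\zeta$ above $\eta$. If $\eta$ is the $i$-th atom, then $X_\eta(\tuple v_i)$ is defined by a first-order formula $\psi_i$ that is positive in $R_1,\ldots,R_m$. Put $\chi:=\phi^R$.

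If the relations $R_i$ witness \eqref{coind}, then $X_\phi=\{\emptyset\}$, and the teams $X_\eta$ obey the clauses for literals, connectives and quantifiers. At the $i$-th atom we have $X_\eta(\tuple u_i)\sub R_i\sub X_\eta(\tuple v_i)$. So $\phi$ is true. Conversely, let teams $Y_\eta$ witness $\phi$, and put $R_i:=Y_\eta(\tuple v_i)$ where $\eta$ is the $i$-th atom. By induction from the atoms upwards, every member of $Y_\eta$ satisfies $\eta^R$. Hence $\chi$ holds and $Y_\eta\sub X_\eta$ for all $\eta$, which gives \eqref{coind}.

Now consider a coinduction \eqref{coind}. By taking a disjunction over the choices of which $R_i$ are empty, it suffices to express that it has a solution with all $R_i$ nonempty. Take disjoint tuples $\tuple u_i$ of new variables, of the arities of the $R_i$. Let $\eta=\tuple Q\tuple y\,\theta$ be a prenex formula that is positive in the $R_i$, with $\theta$ in negation normal form. Let $R_{i_j}(\tuple t_j)$, for $j\leq l$, be the occurrences of these symbols in $\theta$. Obtain $\theta'$ by replacing the $j$-th occurrence with $\tuple z_j=\tuple t_j$, and let
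$$\eta^*:=\tuple Q\tuple y\,\exists\tuple z_1\ldots\exists\tuple z_l\Big(\theta'\wedge\bigwedge_{j\leq l}\tuple z_j\sub\tuple u_{i_j}\Big).$$
We claim that a team $X$ satisfies $\eta^*$ iff all its members satisfy $\eta$ with $R_i:=X(\tuple u_i)$. Indeed, the quantifiers do not change the set of values of $\tuple u_i$. So the inclusion atoms force $\tuple z_j\in R_{i_j}$, and then $\theta'$ implies $\theta$ by positivity. In the other direction, choose $\tuple z_j:=\tuple t_j$ if $R_{i_j}(\tuple t_j)$ holds, and $\tuple z_j:=\tuple u_{i_j}$ otherwise. The claim follows by flatness. The required sentence is $\exists\tuple u_1\ldots\exists\tuple u_m(\chi^*\wedge\bigwedge_i\psi_i(\tuple u_i)^*)$, a solution being represented by the team $R_1\times\cdots\times R_m$.\qed
\end{proof}

\begin{proof}[Theorem \ref{thm:arity}]
To evaluate \eqref{coind}, a machine starts with full relations $R_i$ and keeps their complements as query relations. As long as some tuple of some $R_i$ fails $\psi_i$, it finds the least such tuple and removes it. This takes $O(\lambda)$ steps by binary search, with the current bound held in another query relation. By positivity, no tuple of any solution is ever removed. After at most $mn^k$ removals the implications in \eqref{coind} hold, and the machine tests $\chi$. This proves the second inclusion.

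For the first, suppose that relations $R_1,\ldots,R_m$ of arity at most $k$ are defined \emph{by recursion}. By this we mean that $R_i(\tuple x)\leftrightarrow\theta_i(\tuple x)$, where $\theta_i$ is first-order in $R_1,\ldots,R_i$ and contains $R_i$ only in subformulae $\tuple t<_{\mathrm{lex}}\tuple x\wedge R_i(\tuple t)$. Then every first-order statement $\chi$ about these relations is equivalent to a $k$-ary coinduction. To see this, put $\theta_i$, $\neg\theta_i$ and $\chi$ into negation normal form. Replace the literals $R_j(\tuple t)$ and $\neg R_j(\tuple t)$ with $R_j^+(\tuple t)$ and $R_j^-(\tuple t)$, and use the first two results as the conditions for $R_i^+$ and $R_i^-$. The relations $R_i$ and their complements satisfy these conditions. By induction on $i$ and $\tuple x$, in every solution $R_i^+$ is contained in $R_i$ and $R_i^-$ in its complement. The equivalence follows by positivity.

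The binary relation $\BIT(x,i)$, stating that bit $i$ of $x$ is $1$, is defined by recursion. It fails for $x=0$, and for $x>0$ it holds iff exactly one of $\BIT(x-1,i)$ and $\forall j{<}i\,\BIT(x-1,j)$ does. With $\BIT$, first-order logic can do arithmetic on numbers below $n^{O(1)}$, coded by tuples, and access their bits \cite{immerman99,schweikardt05}.

Now take a RAM with a first-order oracle that makes $O(n^k/\lambda)$ steps. Its \emph{trace} lists the program counter and the registers at each step. It has $O(n^k)$ bits, which we store consecutively in a constant number of $k$-ary relations. The content of a memory cell at a given time is the value last stored there, or $0$. A tuple is in a query relation iff the last instruction concerning it was an insertion. Both are first-order definable from the earlier part of the trace, and therefore so are the answers of the oracle and the next contents of the registers. Thus the trace is defined by recursion, and acceptance is a first-order statement about it. Lemma \ref{lem:coind} completes the proof.\qed
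\end{proof}

We obtain an analogue of Imhof's theorem. From parameterized complexity \cite{flum06} we use the fact that first-order model checking, with the length of the sentence as the parameter, is $\AW$-complete under fpt-reductions. $\XP$ is the class of problems decidable in time $N^{f(\kappa)}+f(\kappa)$ for a computable $f$, where $N$ is the length of the input and $\kappa$ is the parameter.

\begin{theorem}\label{thm:conseq}
Fix a signature $\tau$. In ordered $\tau$-models the $\inc{k}$-hierarchy collapses iff $\PTIME\leo\TFO(n^d)$ for some $d$. Collapse implies $\PTIME\neq\PP$ and $\FPT\neq\AW$. Strictness implies $\AW\neq\XP$.
\end{theorem}
\begin{proof}
The equivalence follows from Theorems \ref{thm:gh} and \ref{thm:arity}. Consider the statement
\begin{itemize}
\item[$(*)$] there is an $e$ such that every first-order sentence can be evaluated in time $O(N^e)$ in structures whose domain and tables are given as lists of total length $N$.
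\end{itemize}
If $(*)$ holds, then $\TFO(n^d)\leo\TIME(n^{d'})$, where $d'$ depends only on $d$, $e$ and $\tau$. By Theorem \ref{thm:time}, a collapse therefore refutes $(*)$. Clearly $\FPT=\AW$ implies $(*)$.

We show that $\PTIME=\PP$ also implies $(*)$. The argument uses Razborov's approximation of disjunctions \cite{razborov87}, and is of the kind used by Allender and Gore \cite{allender94}. Write a sentence as a prefix of negations and $q$ existential quantifiers, followed by a quantifier-free matrix. In a structure with $n$ elements, choose $m=\lceil\log_2(4qn^q)\rceil$ independent random functions $r_j$ from the domain to $\{0,1\}$. Let $\nu$ give each instance of the matrix its truth value, and put
$$\nu(\neg\eta):=1+\nu(\eta),\qquad\nu(\exists y\,\eta):=1+\prod_{j\leq m}\Big(1+\sum_a r_j(a)\,\nu(\eta(a))\Big).$$
For a true instance of a subformula $\exists y\,\eta$, the probability that every $r_j$ has an even sum over its witnesses is $2^{-m}$. With probability at least $3/4$ this happens for none of the at most $qn^q$ instances. In that case, by induction, the parity of $\nu$ is the truth value. Given the $r_j$, the value of $\nu$ is the number of accepting paths of a nondeterministic machine that branches at sums and runs through the factors of a product in turn. A path inspects $O(m^q)$ instances of the matrix and values $r_j(a)$, so it has length $O(N^2)$. If $\PTIME=\PP$, then there is a $c$ such that the accepting paths of any nondeterministic machine with running time $t$ can be counted in time $O(t^c)$. We use this once to compute $\nu$, and once more to count the choices of the $r_j$ for which $\nu$ is odd. This gives $(*)$ with $e=2c^2$.

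Finally, assume $\AW=\XP$. The problem whether a Turing machine $T$ accepts a word $w$ within $|w|^c$ steps, with parameter $|T|+c$, is in $\XP$. It thus reduces to first-order model checking in time $f(|T|+c)\,|w|^e$, for a fixed $e$, with the length of the sentence bounded in terms of the parameter. Given a class in $\PTIME$, fix $T$ and $c$ for it. Then only finitely many sentences can be produced. A RAM with a first-order oracle writes down the encoding $w$ of $\M$ and runs the reduction. It codes the elements of the resulting structure by tuples over $M$, enters the domain and the relations into query relations, and tests the translation of the sentence. The exponent of its running time depends only on $e$ and $\tau$. So the hierarchy collapses.\qed
\end{proof}

\section{Conclusion}
The degree hierarchy within $\PTIME$ is, up to polylogarithmic factors in the running time, a syntactic hierarchy of inclusion logic. The table collects the results for ordered models of a fixed signature. The first row is from \cite{hannula14}. The others hold under the assumptions on $k$ and $\tau$ made in Theorems \ref{thm:main}, \ref{thm:var} and \ref{thm:arity}.

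\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|p{2.6cm}|p{4.1cm}|p{4.6cm}|}
\hline
Parameter & Level $k$ & Hierarchy\\ \hline
Number of $\forall$ & $\PTIME$ & collapse at 1\\ \hline
Unguarded\newline quantifiers & exactly $\NT(n^k)$ & strict at every level\\ \hline
Variables & between $\NT(n^{k-7})$\newline and $\NT(n^k)$ & strict\\ \hline
Arity & between $\TFO(n^k/\lambda)$\newline and $\TFO(n^k\lambda)$ & collapse gives $\PTIME\neq\PP$,\newline strictness gives $\AW\neq\XP$\\ \hline
\end{tabular}
\end{center}

The arity hierarchy over a fixed signature remains undecided. As far as we know, both separations in the last row are open. Two further questions may be easier. Can the constant $7$ in Theorem \ref{thm:var} be lowered to $1$? Is there a natural fragment of inclusion logic that captures $\TIME(n^k)$ itself, without the polylogarithmic factor?

\end{document}
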